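\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Mat}{\mathbb M}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\omax}{\otimes_{\max}}

\begin{document}

\title{The Lifting Property for $C^*$-algebras by convex duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pisier's theorem that the lifting property of a separable
$C^*$-algebra $A$ is equivalent to the injectivity of all the maps
$$\ell_\infty(\{D_i\})\omax A\to \ell_\infty(\{D_i\omax A\}),$$
and also to the equality of the max and nor norms on $M\otimes A$ for all von Neumann
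algebras $M$. The lifting is obtained in one step, as a solution of a system of linear
inequalities in a Fr\'echet space.
\end{abstract}

\tableofcontents
\bigskip

Let $A$ be a separable $C^*$-algebra. One says that $A$ has the lifting property (LP) when,
for every quotient map of $C^*$-algebras $q:C\to C/\J$, each contractive completely positive
(c.c.p.) map $u:A\to C/\J$ can be written $u=qv$ with $v:A\to C$ c.c.p.
The basic examples are the nuclear algebras (Choi and Effros \cite{CE}) and the full
$C^*$-algebras of countable free groups (Kirchberg \cite{K}).

In \cite{P} Pisier found that the LP can be read off from the maximal tensor product.
Given $C^*$-algebras $(D_i)_{i\in I}$, let $\ell_\infty(\{D_i\})$ be their bounded product.
The coordinate maps induce a $*$-homomorphism
\begin{equation}\label{Psi}
\Psi:\ \ell_\infty(\{D_i\})\omax A\to \ell_\infty(\{D_i\omax A\}),\qquad \Psi(t)=(t_i)_{i\in I}.
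\end{equation}
For representations $\sigma$ of $D$ and $\pi$ of $A$ with commuting ranges, write
$\sigma\cdot\pi(d\otimes a)=\sigma(d)\pi(a)$. When $D$ is a von Neumann algebra, the
nor-norm of Effros and Lance \cite{EL} is the supremum of $\|\sigma\cdot\pi(t)\|$ over the
pairs in which $\sigma$ is normal.

\begin{thm}[Pisier \cite{P}]\label{main}
For a separable $C^*$-algebra $A$, unital or not, the following are equivalent:
\begin{itemize}
\item[\rm (i)] $A$ has the LP.
\item[\rm (ii)] $\Psi$ is isometric for every family $(D_i)$ of $C^*$-algebras.
\item[\rm (ii)$_+$] For every such family, an element $t$ of $\ell_\infty(\{D_i\})\otimes A$
is positive in the maximal tensor product as soon as each $t_i$ is positive in $D_i\omax A$.
\item[\rm (iii)] $M\omax A=M\otimes_{\rm nor}A$ for every von Neumann algebra $M$.
\item[\rm (iv)] $\Psi$ is isometric for every family of von Neumann algebras.
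\end{itemize}
\end{thm}

The difficult part is to produce liftings. In \cite{P} this rests on the spaces $MB(E,C)$ of
maximally bounded maps on finite dimensional subspaces $E\subset A$. One proves a local
reflexivity principle for these spaces, extends maps into $C^{**}$ by Kirchberg's theorem
on decomposable maps, and restores positivity by a perturbation lemma modelled on
\cite{EH}. An induction on $E$ then leads to approximate liftings, which Arveson's theorem on
limits of liftable maps \cite{Ar} turns into exact ones. The recent account by Pisier and
Roydor \cite[\S\S 4--5]{PR}, which also treats subspaces of $A$, relies on the same method,
and we know of no other.

Our proof uses none of these results. Fix a sequence $(a_j)$ with dense span in $A$, and lift
each $u(a_j)$ to some $c_j\in C$. We look for corrections $x_j\in\J$ such that
$a_j\mapsto c_j+x_j$ is completely positive. This is a system of linear inequalities whose
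unknown $(x_j)$ lies in a Fr\'echet space. By the Krein--\v Smulian theorem, such a system
has a solution if its inequalities form a convex cone which does not contain ``$-1\ge0$''
and is stable under bounded limits involving a fixed finite set of unknowns (\S\ref{ks}).
Both conditions follow from one elementary normalization, the second with the help of (iv)
(\S\ref{lift}). The remaining implications are proved from scratch in \S\ref{pf}, and
\S\ref{ultra} records the ultraproduct form of the theorem.

\begin{rem}[On the sources]
Using \eqref{Psi} and an ultrafilter to show that a set of functionals is weak* closed is
Pisier's idea, from his proof of local reflexivity in \cite{P}. Testing completely positive
maps against commutants goes back to \cite{EL} and to Kirchberg. Splitting functionals along
an ideal in order to lift appears in Ando's \cite{An}, and the use of a faithful state in
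\eqref{kappa} comes from \cite{CE2}. The implication (i) $\Rightarrow$ (iii) is
Kirchberg's \cite{K}. Our proof of (i) $\Rightarrow$ (ii) follows the plan of \cite{P}, based
on the linearization trick of \cite{P96}. What we believe to be new is the argument of
\S\ref{lift}, which obtains an exact lifting on all of $A$ from a single separation.
\end{rem}

\noindent{\bf Notation and background.}
The symbol $\otimes$ stands for the algebraic tensor product, $\Mat_k$ for the $k\times k$
matrices, and $A_1$ for $A$ with a new unit adjoined. We write c.p.\ for completely positive
and u.c.p.\ for unital c.p. Besides Arveson's extension theorem and multiplicative domains
\cite[\S\S1.5--1.6]{BO}, we use these standard facts.
\begin{itemize}
\item[(A)] If $u_1,u_2$ are c.p.\ maps between $C^*$-algebras, then $u_1\otimes u_2$ extends
to a c.p.\ map of norm at most $\|u_1\|\|u_2\|$ between the maximal tensor products
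\cite[Th.~3.5.3]{BO}.
\item[(B)] If $\J$ is an ideal of $D$, then $\J\omax A\to D\omax A$ is isometric
\cite[Prop.~3.7.1]{BO}.
\item[(C)] The unital extension $A_1\to B_1$ of a c.c.p.\ map $A\to B$ is c.p.\
\cite[Lemma 3.9]{CE}.
\item[(D)] For a representation $\sigma$ of a von Neumann algebra $M$, there is a central
projection $z\in\sigma(M)''$ such that $z\sigma$ is normal and the coefficients of
$(1-z)\sigma$ are singular. A functional that is both normal and singular is zero
\cite[Th.~III.2.14]{T}.
\end{itemize}

\section{The Krein--\v Smulian principle}\label{ks}

We recall the classical statement (see \cite[IV.6.4]{S}).

\begin{thm}[Krein--\v Smulian]\label{KS}
A convex subset of the dual of a Fr\'echet space is weak* closed if its intersection with the
polar of each neighborhood of $0$ is weak* closed.
\end{thm}

Let $Z$ be a real Banach space, and let $X$ be the space of \emph{all} sequences
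$(x_0,x_1,\dots)$ in $Z$, with the product topology. (The indices may also be restricted to a
finite initial segment.) The dual $X^*$ consists of the finitely supported sequences
$f=(f_j)$ in $Z^*$. The dual of $X\times\R$ is the union of the weak* compact sets
$$B_n=\{(f,\lambda)\in X^*\times\R\mid f_j=0 \text{ for } j>n,\ \ \sup\nolimits_j\|f_j\|\le n,\ \ |\lambda|\le n\}.$$

\begin{lem}\label{solve}
Let $\Gamma\subset X^*\times\R$ be a convex cone containing $0$. Assume that
$(0,-1)\notin\Gamma$ and that each $\Gamma\cap B_n$ is weak* closed. Then there is $x\in X$
such that
$$f(x)+\lambda\ge0\quad\text{for all }(f,\lambda)\in\Gamma.$$
\end{lem}

\begin{proof}
The polar of a neighborhood of $0$ in $X\times\R$ lies in some $B_n$, so $\Gamma$ is weak*
closed by Theorem \ref{KS}. By Hahn--Banach, some $(x,s)\in X\times\R$ is nonnegative on
$\Gamma$ and negative at $(0,-1)$. Then $s>0$, and $x/s$ is a solution.
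\end{proof}

\begin{rem}[What is being quoted]
To show how little is involved, here is the textbook proof of Theorem \ref{KS} in the case
just used. The convex set $G=\Gamma+(0,1)$ misses $B_0=\{0\}$ and meets each $B_n$ in a
compact set. Choose successively finite sets $Y_n\subset X\times\R$, on which all elements of
$B_n$ are bounded by $1$, so that no element of $G\cap B_{n+1}$ is bounded by $1$ on
$Y_0\cup\dots\cup Y_n$. This is possible by Hahn--Banach, because the elements of
$G\cap B_{n+1}$ bounded by $1$ on the earlier sets form a compact set disjoint from $B_n$.
List the points of the $Y_n$ as a sequence $(y_k)$, padded with zeros if necessary. It tends
to $0$ in each coordinate. Thus $\varphi\mapsto(\varphi(y_k))$ sends $G$ to a convex subset of
$c_0$ missing the unit ball, and some $\alpha\in\ell_1$ satisfies
$\sum\alpha_k\varphi(y_k)\ge1$ on $G$. The point $(x,s)=\sum\alpha_ky_k$ then has $s\ge1$ and
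is nonnegative on the cone $\Gamma$.
\end{rem}

\section{The lifting theorem}\label{lift}

In this section we prove (iv) $\Rightarrow$ (i). We first treat a u.c.p.\ map $u:A\to C/\J$,
with $A$ and $C$ unital and $A$ separable.

Choose a faithful state $\tau$ on $A$. Choose linearly independent self-adjoint elements
$a_0=1,a_1,a_2,\dots$ (finitely many if $\dim A<\infty$), with $\tau(a_j)=0$ for $j\ge1$, whose
span $A_0$ is dense in $A$. For each $n$ there is $\kappa_n>0$ such that, for real
$r_0,\dots,r_n$,
\begin{equation}\label{kappa}
\sum\nolimits_{j\le n} r_ja_j\ge0\quad\Longrightarrow\quad \max\nolimits_j|r_j|\le \kappa_n r_0 .
\end{equation}
Indeed, $r_0=\tau(\sum r_ja_j)$ is strictly positive on the compact set where
$\sum r_ja_j\ge0$ and $\max|r_j|=1$.

Fix a sequence $c=(c_j)$ of self-adjoint elements of $C$ with $q(c_j)=u(a_j)$. Let $X$ be the
space of \S\ref{ks}, with $Z$ the self-adjoint part of $\J$.

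\begin{dfn}
A \emph{test} is a triple $T=(\pi,\xi,t)$, where $\pi:C\to B(H)$ is a unital representation,
$\xi\in H$, and $t=\sum m_j\otimes a_j\in\pi(C)'\otimes A_0$ is positive in $\pi(C)'\omax A$.
The $m_j$ are then self-adjoint. For a sequence $y=(y_j)$ of self-adjoint elements of $C$ we put
$$L_T(y)=\sum\nolimits_j\langle m_j\pi(y_j)\xi,\xi\rangle\in\R .$$
We say that $T$ \emph{represents} $(f,\lambda)\in X^*\times\R$ if $L_T=f$ on $X$ and
$L_T(c)\le\lambda$. We denote by $\Gamma$ the set of pairs represented by some test.
\end{dfn}

Since we can rescale $\xi$ and take direct sums of tests, $\Gamma$ is a convex cone containing
$0$. The main point is that the size of a test can be controlled by $f$ alone.

\begin{lem}\label{norm}
Let $(f,\lambda)\in\Gamma\cap B_n$. Then $(f,\lambda)$ is represented by a test such that
$$m_j=0\ \text{ whenever } f_j=0,\qquad \sup\nolimits_j\|m_j\|\le\kappa_n,\qquad \|\xi\|^2\le n+1 .$$
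\end{lem}

\begin{proof}
We start with any test $T=(\pi,\xi,t)$ representing $(f,\lambda)$ and modify it three times.

Write $\xi=\xi_1+\xi_2$ along $H=H_1\oplus H_2$, where $H_1$ is the closed span of
$\pi(\J)H$. Both subspaces are invariant under $\pi(C)$ and $\pi(C)'$, so
$L_T=L_{(\pi,\xi_1,t)}+L_{(\pi,\xi_2,t)}$. On $H_2$ we have $\pi=\rho q$ for a representation
$\rho$ of $C/\J$. Hence the second summand vanishes on $X$, and its value at $c$ is
$$\sum\nolimits_j\langle m_j\rho(u(a_j))\xi_2,\xi_2\rangle .$$
This is nonnegative, because $(Id\otimes u)(t)\ge0$ in $\pi(C)'\omax(C/\J)$ by (A). So
$(\pi,\xi_1,t)$ still represents $(f,\lambda)$, and we may assume $\xi\in H_1$. Then
$\pi(e_\alpha)\xi\to\xi$ for an approximate unit $(e_\alpha)$ of $\J$.

Next, the subspace $\overline{\pi(\J)\xi}$ contains $\xi$ and is invariant under $\pi(C)$.
Restrict $\pi$ and compress the $m_j$ to it. By (A) the result is a test, and $L_T$ is
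unchanged. So we may assume that $\pi(\J)\xi$ is dense in $H$. Extending $f_j$ complex
linearly to $\J$, we have
$$\langle m_j\pi(x)\xi,\pi(y)\xi\rangle=f_j(y^*x)\qquad(x,y\in\J).$$
Thus $f_j=0$ forces $m_j=0$. In particular $m_j=0$ for $j>n$. Moreover
$\langle m_0\xi,\xi\rangle=\lim f_0(e_\alpha)\le n$.

Finally, $\sum_{j\le n}\langle m_j\eta,\eta\rangle a_j\ge0$ for every $\eta\in H$, so
\eqref{kappa} gives $m_0\ge0$ and $-\kappa_nm_0\le m_j\le\kappa_nm_0$. Take $\vp>0$ with
$\vp\|\xi\|^2\le1$ and let $h=(m_0+\vp1)^{1/2}\in\pi(C)'$. Replace $m_j$ by $h^{-1}m_jh^{-1}$
and $\xi$ by $h\xi$. This is again a test with the same $L_T$, and
$\|h^{-1}m_jh^{-1}\|\le\kappa_n$ while
$\|h\xi\|^2=\langle m_0\xi,\xi\rangle+\vp\|\xi\|^2\le n+1$.
\end{proof}

\begin{lem}\label{closed}
We have $(0,-1)\notin\Gamma$. If $A$ satisfies {\rm (iv)}, then each $\Gamma\cap B_n$ is weak*
closed.
\end{lem}

\begin{proof}
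By Lemma \ref{norm}, a pair $(0,\lambda)\in\Gamma$ is represented by a test with $t=0$, so
$\lambda\ge0$.

Let $(f^i,\lambda^i)_{i\in I}$ be a net in $\Gamma\cap B_n$ with weak* limit $(f,\lambda)$.
Represent its terms by tests $T_i=(\pi_i,\xi_i,t_i)$ on $H_i$ as in Lemma \ref{norm}, and let
$M=\ell_\infty(\{\pi_i(C)'\})$. The $t_i$ involve only $a_0,\dots,a_n$, with uniformly bounded
coefficients. They are therefore the coordinates of an element $\tilde t\in M\otimes A_0$.
Since $\Psi(\tilde t)\ge0$ and $\Psi$ is injective by (iv), $\tilde t$ is positive in
$M\omax A$.

Let $\U$ be an ultrafilter on $I$ containing all the tails. Let $H$ be the Hilbert space
ultraproduct of the $H_i$, and let $\theta:\ell_\infty(\{B(H_i)\})\to B(H)$ be the
coordinatewise action. Let $\xi\in H$ be the class of the bounded family $(\xi_i)$, and put
$\pi(b)=\theta((\pi_i(b))_i)$ for $b\in C$. As $\theta(M)\subset\pi(C)'$, the triple
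$T=(\pi,\xi,(\theta\otimes Id)(\tilde t))$ is a test. By construction
$L_T(y)=\lim_\U L_{T_i}(y)$ for every $y$. Hence $T$ represents $(f,\lambda)$.
\end{proof}

\begin{thm}\label{tlift}
A separable $C^*$-algebra satisfying {\rm (iv)} has the LP.
\end{thm}

\begin{proof}
Consider first the unital situation above. Each test $T$ represents the pair
$(L_T|_X,L_T(c))$. So Lemmas \ref{closed} and \ref{solve} give $x\in X$ such that
\begin{equation}\label{sol}
L_T(c+x)\ge0\quad\text{for every test }T.
\end{equation}
Define a linear map $v:A_0\to C$ by $v(a_j)=c_j+x_j$. Then $qv=u$ on $A_0$.

Realize $C$ unitally in some $B(H)$, and let $\sum\alpha_j\otimes a_j\in\Mat_k\otimes A_0$ be
positive. Apply \eqref{sol} with $\pi(b)=1\otimes b$ on $\mathbb C^k\otimes H$, with
$m_j=\alpha_j\otimes1$ and with $\xi$ arbitrary. We obtain $\sum\alpha_j\otimes v(a_j)\ge0$.
Thus $v$ is c.p.\ on the dense operator system $A_0$. It is therefore bounded, and extends by
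continuity to a c.p.\ lifting of $u$ on $A$. To make it contractive, put
$b=\max(1,v(1))^{-1/2}$, in the sense of functional calculus. Then $q(b)=1$ and $bv(1)b\le1$,
so $bv(\cdot)b$ is a c.c.p.\ lifting of $u$.

Now let $A$, $C$ and the c.c.p.\ map $u$ be general. By (B), $D\omax A_1$ is the topological
direct sum of $D\omax A$ and $D\otimes1$, for any $D$. The map $\Psi$ for $A_1$ respects these
decompositions and is injective on each summand, so $A_1$ satisfies (iv). By (C) and the first
part, the unital extension $A_1\to C_1/\J$ of $u$ has a c.c.p.\ lifting into $C_1$. This lifting
sends $A$ into the preimage of $C/\J$, which is $C$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

For the direction (i) $\Rightarrow$ (ii) we need a supply of algebras satisfying (ii).
A \emph{symmetry} is a self-adjoint unitary. Let $F$ be the universal unital $C^*$-algebra
generated by a nonempty family $(s_j)$ of symmetries, of any cardinality. The next lemma is an
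order version of the formula for free unitaries used in \cite{P96,P}. It is closely related to
the description of ${\rm span}\{1,s_1,\dots,s_n\}$ as a quotient of $\mathbb C^{2n}$ in
\cite{FKPT}.

\begin{lem}\label{sym}
Let $D$ be a unital $C^*$-algebra and let $t=d_0\otimes1+\sum_1^nd_j\otimes s_j$, with $n\ge1$
and all $d_j$ self-adjoint. Then $t\ge0$ in $D\omax F$ if and only if for each $\vp>0$ there are
self-adjoint $x_1,\dots,x_n\in D$ such that
\begin{equation}\label{dec}
x_j\pm d_j\ge0\quad(1\le j\le n)\qquad\text{and}\qquad \sum\nolimits_1^nx_j=d_0+\vp1 .
\end{equation}
\end{lem}

\begin{proof}
If \eqref{dec} holds, then
$$t+\vp1=\sum\nolimits_1^n\Big[(x_j+d_j)\otimes\frac{1+s_j}2+(x_j-d_j)\otimes\frac{1-s_j}2\Big]\ge0 .$$
Suppose now that \eqref{dec} has no solution for some $\vp>0$. In the self-adjoint part of
$D^{2n}$, the affine subspace $\{(x_j+d_j,x_j-d_j)_j\mid\sum x_j=d_0+\vp1\}$ then misses the
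positive cone, which has nonempty interior. So some nonzero positive functional
$(\omega_j^+,\omega_j^-)_j$ on $D^{2n}$ is $\le0$ on this subspace, and hence constant on it.
This means that $\omega=\omega_j^++\omega_j^-$ does not depend on $j$, and that
\begin{equation}\label{neg}
\omega(d_0)+\sum\nolimits_1^n(\omega_j^+-\omega_j^-)(d_j)\le-\vp\,\omega(1)<0 .
\end{equation}
Let $(\sigma,\xi)$ be the GNS representation of $\omega$. As $0\le\omega_j^\pm\le\omega$, there
are self-adjoint contractions $h_j\in\sigma(D)'$ with
$(\omega_j^+-\omega_j^-)(d)=\langle h_j\sigma(d)\xi,\xi\rangle$. Define a representation $\pi$
of $F$ commuting with $\sigma\oplus\sigma$ by
$$\pi(s_j)=\begin{pmatrix}h_j&(1-h_j^2)^{1/2}\\(1-h_j^2)^{1/2}&-h_j\end{pmatrix}\qquad(1\le j\le n),$$
the other generators being sent to $1$. The left side of \eqref{neg} is the coefficient of
$(\sigma\oplus\sigma)\cdot\pi(t)$ at the vector $(\xi,0)$. So $t$ is not positive.
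\end{proof}

\begin{lem}\label{free}
The algebra $F$ satisfies {\rm (ii)}.
\end{lem}

\begin{proof}
Let $D=\ell_\infty(\{D_i\})$. Since $D$ is an ideal in the product of the unitizations, (B)
allows us to assume the $D_i$ unital. Let $V\subset F$ be the span of $1$ and the $s_j$.

Let $t=d_0\otimes1+\sum_1^nd_j\otimes s_j\in D\otimes V$ satisfy $\Psi(t)\ge0$. The $d_j$ are
self-adjoint, since their coordinates are. Given $\vp>0$, solve \eqref{dec} for each $t_i$ in
$D_i$. The solutions lie between $0$ and $(\|d_0\|+\vp)1$, so together they form a solution in
$D$. Hence $t\ge0$ in $D\omax F$. The same applies to the family $(\Mat_k(D_i))$. Thus $\Psi$,
which is injective on the algebraic tensor product, has a u.c.p.\ inverse on the operator
system $\Psi(D\otimes V)$.

Realize $D\omax F$ unitally in some $B(H)$, and extend this inverse to a u.c.p.\ map
$\Theta:\ell_\infty(\{D_i\omax F\})\to B(H)$. Then $\Theta\Psi$ fixes the unitaries
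$1\otimes s_j$ and $w\otimes1$, for $w$ unitary in $D$. These therefore lie in its
multiplicative domain. Since they generate $D\omax F$, the map $\Theta\Psi$ is the inclusion,
and $\Psi$ is isometric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) $\Rightarrow$ (ii). Let $D=\ell_\infty(\{D_i\})$ and $t\in D\otimes A$. Let $\sigma,\pi$ be
commuting representations of $D$ and $A$. The von Neumann algebra $\sigma(D)'$ is generated in
norm by its symmetries, so there is a surjective $*$-homomorphism $q:F\to\sigma(D)'$ for a
suitable $F$. By (i), $\pi=qv$ with $v:A\to F$ c.c.p. Lemma \ref{free} and (A) give
$$\|\sigma\cdot\pi(t)\|=\|\sigma\cdot q\,((Id\otimes v)(t))\|\le\|(Id\otimes v)(t)\|_{\max}
=\sup\nolimits_i\|(Id\otimes v)(t_i)\|_{\max}\le\sup\nolimits_i\|t_i\|_{\max}.$$
Hence $\|t\|_{\max}\le\|\Psi(t)\|$.

\smallskip
(ii) $\Leftrightarrow$ (ii)$_+$. An injective $*$-homomorphism reflects positivity, so (ii)
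implies (ii)$_+$. Conversely, let $t\in D\otimes A$ with $\|\Psi(t)\|\le1$, and let $s=t^*t$.
The coordinates of $s-s^2$ are positive. By (ii)$_+$ we have $s^2\le s$ in $D\omax A$, and so
$\|t\|_{\max}\le1$.

\smallskip
(ii) $\Rightarrow$ (iii). Let $E\subset A$ be finite dimensional, and let $K$ be the unit ball
of $M\otimes E\simeq M^{\dim E}$ for the norm of $M\omax A$. We claim that $K$ is weak* closed.
Indeed, a weak* convergent net $(t_i)_{i\in I}$ in $K$ defines an element of
$\ell_\infty(I;M)\otimes E$, of max-norm at most $1$ by (ii). The weak* limit along an
ultrafilter containing the tails is a u.c.p.\ map $\ell_\infty(I;M)\to M$, so $\lim t_i\in K$
by (A).

By the bipolar theorem, it now suffices to show that $|f(t)|\le\|t\|_{\rm nor}$ for
$t\in M\otimes E$ and for every weak* continuous linear form $f$ with $|f|\le1$ on $K$. Extend
$f$ to $M\omax A$ by Hahn--Banach, and write $f=\langle\sigma\cdot\pi(\cdot)\xi,\eta\rangle$
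with $\|\xi\|,\|\eta\|\le1$. Let $z$ be as in (D). It commutes with $\pi(A)$. For $a\in E$ the
functional
$$m\mapsto\langle(1-z)\sigma(m)\pi(a)\xi,\eta\rangle=f(m\otimes a)-\langle z\sigma(m)\pi(a)\xi,\eta\rangle$$
is both singular and normal, hence zero. Therefore
$|f(t)|\le\|(z\sigma)\cdot\pi(t)\|\le\|t\|_{\rm nor}$.

\smallskip
(iii) $\Rightarrow$ (iv). Let $M=\ell_\infty(\{M_i\})$, and let $z_i\in M$ be the unit of $M_i$.
Let $\sigma,\pi$ be commuting representations of $M$ and $A$, with $\sigma$ normal. The mutually
orthogonal projections $\sigma(z_i)$ commute with both ranges and add up to $\sigma(1)$. So for
$t\in M\otimes A$,
$$\|\sigma\cdot\pi(t)\|=\sup\nolimits_i\|\sigma|_{M_i}\cdot\pi(t_i)\|\le\|\Psi(t)\| .$$
Thus $\|t\|_{\max}=\|t\|_{\rm nor}\le\|\Psi(t)\|$.

\smallskip
(iv) $\Rightarrow$ (i) is Theorem \ref{tlift}.
\end{proof}

\begin{rem}[The classical lifting theorems]
No lifting theorem was used above, so as in \cite{P} the two basic examples are corollaries.
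A nuclear algebra satisfies (iv), because the analogue of $\Psi$ for the minimal norm is always
isometric. A countable free group $G$ is a subgroup of the free product of three groups of order
$2$. The identity of $C^*(G)$ therefore factors through $F$ by u.c.p.\ maps, and $C^*(G)$
satisfies (iv) by Lemma \ref{free} and (A).
\end{rem}

\section{The ultraproduct form}\label{ultra}

The same proof gives a further characterization from \cite{P}. Let $(D_i)_\U$ denote the
$C^*$-ultraproduct along an ultrafilter $\U$.

\begin{cor}[\cite{P}]
A separable $C^*$-algebra $A$ has the LP if and only if the natural $*$-homomorphism
$(D_i)_\U\omax A\to(D_i\omax A)_\U$ is isometric for all $(D_i)$ and all $\U$.
\end{cor}

\begin{proof}
Assume the LP. The image $t_\U\in(D_i)_\U\otimes A$ of $t\in\ell_\infty(\{D_i\})\otimes A$ does
not change if the coordinates outside a set $S\in\U$ are replaced by $0$. So (ii) gives
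$\|t_\U\|_{\max}\le\inf_{S\in\U}\sup_{i\in S}\|t_i\|_{\max}=\lim_\U\|t_i\|_{\max}$, as required.

Conversely, the stated property passes to $A_1$ by the splitting used for Theorem \ref{tlift}.
It can replace (iv) in Lemma \ref{closed}: it makes the image of $\tilde t$ in
$(\pi_i(C)')_\U\omax A$ positive, and $\theta|_M$ factors through $(\pi_i(C)')_\U$. The rest of
\S\ref{lift} is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} T. Ando, Closed range theorems for convex sets and linear liftings,
\emph{Pacific J. Math.} 44 (1973), 393--410.

\bibitem{Ar} W. Arveson, Notes on extensions of $C^*$-algebras,
\emph{Duke Math. J.} 44 (1977), 329--355.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional
approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem{CE} M.-D. Choi and E. G. Effros, The completely positive lifting problem for
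$C^*$-algebras, \emph{Ann. of Math.} 104 (1976), 585--609.

\bibitem{CE2} M.-D. Choi and E. G. Effros, Injectivity and operator spaces,
\emph{J. Funct. Anal.} 24 (1977), 156--209.

\bibitem{EH} E. G. Effros and U. Haagerup, Lifting problems and local reflexivity for
$C^*$-algebras, \emph{Duke Math. J.} 52 (1985), 103--128.

\bibitem{EL} E. G. Effros and E. C. Lance, Tensor products of operator algebras,
\emph{Adv. Math.} 25 (1977), 1--34.

\bibitem{FKPT} D. Farenick, A. S. Kavruk, V. I. Paulsen and I. G. Todorov,
Characterisations of the weak expectation property, arXiv:1307.1055.

\bibitem{K} E. Kirchberg, Commutants of unitaries in UHF algebras and functorial properties of
exactness, \emph{J. Reine Angew. Math.} 452 (1994), 39--77.

\bibitem{P96} G. Pisier, A simple proof of a theorem of Kirchberg and related results on
$C^*$-norms, \emph{J. Operator Theory} 35 (1996), 317--335.

\bibitem{P} G. Pisier, On the lifting property for $C^*$-algebras,
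\emph{J. Noncommut. Geom.} 16 (2022), 967--1006; arXiv:2009.12911.

\bibitem{PR} G. Pisier and J. Roydor, Operator space theory from the maximal viewpoint,
arXiv:2610.21929.

\bibitem{S} H. H. Schaefer, \emph{Topological vector spaces}, Graduate Texts in Mathematics 3,
Springer, 1971.

\bibitem{T} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
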